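\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\ov}{\overline}
\newcommand{\iq}{\iint_{Q_T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[From hard spheres to first-order MFG]{From hard spheres to first-order Mean Field Games with Neumann boundary conditions}
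\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean Field Games; Neumann conditions; convergence problem; hard spheres}

\begin{abstract}
We derive first-order mean-field games with local coupling and prescribed inflow from deterministic games with finitely many players. As in a dense crowd, the range of the interaction is comparable to the distance between neighbors. The pair interaction may be singular, or have a hard core and an attractive tail, and the players may belong to several populations with different goals. In any Lipschitz domain of dimension at least two, we prove that the Nash equilibria that minimize the potential of the game converge, up to subsequences, to variational solutions of a mean-field game. Its coupling is the subdifferential of the ground-state energy, and is therefore monotone. Different populations cross each other at no additional cost. Hard spheres give the density-constrained game, with the optimal packing density as capacity, and Riesz interactions give power couplings. An example shows that other Nash equilibria can have different limits.
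\end{abstract}

\maketitle

\section{Introduction}

Mean Field Game (MFG) theory goes back to Lasry and Lions \cite{LL} and to Huang, Malham\'e, and Caines \cite{HMC}. It replaces a game among many small players by a Hamilton--Jacobi equation for the value function and a transport equation for the density $m$. In crowd models, the dynamics are often deterministic, and congestion enters through a function $f(m)$ of the local density or through a constraint $m\le m_*$. These laws are postulated. Actual pedestrians react to the few people around them and cannot overlap. This paper derives the first description from the second and identifies $f$ and $m_*$.

First-order MFGs with local coupling were solved by variational methods in \cite{Card,CG}, and with a density constraint in \cite{CMS}. Gomes and Ricciardi \cite{GR} treated a crowd that enters a rectangular domain with a prescribed current, which leads to Neumann conditions. For recent work based on monotone operators, see \cite{AG,GU}.

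The convergence of Nash equilibria to MFGs is well understood for nonlocal couplings; see \cite{CDLL,Lacker} for games with noise, \cite{FS} for deterministic games, and \cite{FLOS} for the planner's problem. Local couplings have been reached in games with noise by letting the range of the interaction shrink slowly; see \cite{CardLoc}, and \cite{FGL,Djete} for games with moderate interactions. In that regime, each player has a diverging number of neighbors, and $f$ is already part of the finite game. The same is true of the particle discretization in \cite{Sarrazin}. For hard discs, the relation between microscopic and macroscopic crowd models is examined in \cite{MRSV}. For the myopic dynamics considered there, the two models behave differently, because discs jam in ways that a density does not record.

To our knowledge, no derivation of a first-order MFG was available when each player has a bounded number of effective neighbors. At this scale, the cost depends on the arrangement of the players and not only on their density. A good arrangement is destroyed by shear, and it must be rebuilt without collisions at densities close to jamming. Moreover, groups with different destinations must pass through each other. We consider the following game, which models, for instance, spectators who enter a stadium and head for different sectors.

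\begin{problem}\label{game}
Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded connected open set with Lipschitz boundary, and let $T>0$. Set $Q_T=(0,T)\times\Omega$ and $\Sigma=(\{0\}\times\ov\Omega)\cup([0,T]\times\partial\Omega)$. For each $\eps>0$, consider finitely many players. Player $i$ belongs to a population $\alpha_i\in\{1,\dots,P\}$ and enters at $(\tau_i,\xi_i)\in\Sigma$. She chooses an absolutely continuous path $X_i:[\tau_i,T]\to\ov\Omega$ with $X_i(\tau_i)=\xi_i$ and pays
\[
J_i(X)=\int_{\tau_i}^TL_{\alpha_i}(X_i,\dot X_i)\,dt+\psi_{\alpha_i}(X_i(T))+\sum_{k\ne i}\int_{\tau_i\vee\tau_k}^T\phi\Big(\frac{X_i-X_k}\eps\Big)dt .
\]
Find $X=(X_i)_i$ minimizing the potential
\[
\A_\eps(X)=\eps^d\sum_i\bigg[\int_{\tau_i}^TL_{\alpha_i}(X_i,\dot X_i)\,dt+\psi_{\alpha_i}(X_i(T))+\frac12\sum_{k\ne i}\int_{\tau_i\vee\tau_k}^T\phi\Big(\frac{X_i-X_k}\eps\Big)dt\bigg].
\]
\end{problem}

There are of the order of $\eps^{-d}$ players, each with mass $\eps^d$, and no small factor multiplies $\phi$. This is a potential game in the sense of \cite{MS}, so the solutions of Problem \ref{game} are open-loop Nash equilibria. Replacing $\phi$ by $2\phi$ gives the problem of a planner who minimizes $\sum_iJ_i$.

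For a finite family $A=(x_i)$ of points, let $U(A)=\sum_{i<k}\phi(x_i-x_k)$. The \emph{ground-state energy} at density $\mu\ge0$ is
\begin{equation}\label{defF}
F(\mu)=\inf\Big\{\liminf_{n\to\infty}\ell_n^{-d}U(A_n)\ \Big|\ \ell_n\to\infty,\ A_n\subset[0,\ell_n]^d,\ \ell_n^{-d}\#A_n\to\mu\Big\}.
\end{equation}
This function is convex (Lemma \ref{lemF}). Write $\ov m=\sum_\alpha m_\alpha$ for the total density, let $\nu$ be the outward normal, and set $H_\alpha(x,p)=\sup_v\{-p\cdot v-L_\alpha(x,v)\}$. The limit system is
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu_\alpha+H_\alpha(x,\nabla u_\alpha)=f,\qquad f\in\partial F(\ov m), &\text{in }Q_T,\\
\partial_tm_\alpha-\dv(m_\alpha D_pH_\alpha(x,\nabla u_\alpha))=0, &\text{in }Q_T,\\
m_\alpha(0)=m_{0,\alpha},\qquad u_\alpha(T)=\psi_\alpha, &\text{in }\Omega,\\
m_\alpha D_pH_\alpha(x,\nabla u_\alpha)\cdot\nu=j_\alpha, &\text{on }(0,T)\times\partial\Omega .
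\end{cases}
\end{equation}
For $P=1$, it has the form studied in \cite{GR}. Since $F$ may be nonsmooth or infinite, we understand \eqref{mfg} through the variational problem of which it is the formal optimality system.

\begin{problem}\label{var}
Let $\lambda_\alpha$ be the measure on $\Sigma$ with density $m_{0,\alpha}$ on $\{0\}\times\Omega$ and $j_\alpha$ on $[0,T]\times\partial\Omega$. Let $\mathscr M$ be the set of flows $(m,w)=(m_\alpha,w_\alpha)_\alpha$ with entry measures $\lambda_\alpha$, in the sense of Definition \ref{flow}. Find $(m,w)\in\mathscr M$ minimizing
\[
\M(m,w)=\iq\Big[\sum_\alpha\Big(m_\alpha L_\alpha\Big(x,\frac{w_\alpha}{m_\alpha}\Big)+w_\alpha\cdot\nabla\psi_\alpha\Big)+F(\ov m)\Big]dxdt+\sum_\alpha\int_\Sigma\psi_\alpha\,d\lambda_\alpha .
\]
Where $m_\alpha=0$, the term $m_\alpha L_\alpha$ is $0$ if $w_\alpha=0$ and $+\infty$ otherwise.
\end{problem}

Our main result is the following.

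\begin{theorem}\label{main}
Suppose Assumptions \ref{hpL}, \ref{hpphi}, and \ref{hpdata} hold.
\begin{enumerate}
\item For small $\eps$, Problem \ref{game} has a solution, and every solution is a Nash equilibrium with finite costs. Problem \ref{var} has a solution, and
\[
\lim_{\eps\to0}\min\A_\eps=\min_{\mathscr M}\M<\infty .
\]
\item Let $\A_\eps(X^\eps)-\min\A_\eps\to0$. Every sequence $\eps\to0$ has a subsequence along which, for some solution $(m,w)$ of Problem \ref{var},
\begin{align}
\eps^d\sum_{i:\,\alpha_i=\alpha}\int_{\tau_i}^Tg(t,X^\eps_i,\dot X^\eps_i)\,dt&\to\iq g\Big(t,x,\frac{w_\alpha}{m_\alpha}\Big)m_\alpha\,dxdt,\label{conv1}\\
\frac{\eps^d}2\sum_{i\ne k}\int_{\tau_i\vee\tau_k}^T\chi(t,X_i^\eps)\,\phi\Big(\frac{X^\eps_i-X^\eps_k}\eps\Big)dt&\to\iq\chi\,F(\ov m)\,dxdt,\label{conv2}
\end{align}
for every $\alpha$, every bounded continuous $g$, and every $\chi\in C(\ov{Q_T})$.
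\end{enumerate}
\end{theorem}

By \eqref{conv1}, each population moves with its own macroscopic velocity and without fluctuations. By \eqref{conv2}, the crowd has everywhere the ground-state energy of its total density, even where populations cross. No knowledge of the ground states, such as crystallization, is needed. The assumptions are given in Section \ref{sec2}. They include hard spheres, for which the initial density can be arbitrarily close to the packing density. The theorem concerns the equilibria selected by the potential, and Example \ref{ex} shows that some selection is necessary.

In Section \ref{sec3}, we prove the lower bound for $\A_\eps$. The upper bound is the main difficulty. In Section \ref{sec4}, we separate the populations into thin lanes, so that almost all the motion is carried by a single velocity field. For this, we use localized plane waves, as in \cite{Tartar,DLS}. The goal is related to Shnirelman's approximation \cite{Sh} of Brenier's generalized flows \cite{Br}. In Section \ref{sec5}, we show that a configuration whose distances exceed the core diameter by a fixed factor can be permuted arbitrarily, at bounded speed, in a time proportional to its size. This relies on the routing theorem of \cite{ACG}; the motion of well-separated discs was reduced to routing on grids in \cite{DFKMS}. In Section \ref{sec6}, we construct the trajectories by alternating short rearrangements with transport of ground states. Section \ref{sec7} ends the proof of Theorem \ref{main} and identifies the limit for hard spheres and Riesz interactions.

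\section{Preliminary material and Main Assumptions}\label{sec2}

This section fixes the notation, states the assumptions, and establishes the properties of $F$ that we need.

\subsection{Packings and the inward flow}
A family of points is \emph{$a'$-separated} if all mutual distances are at least $a'$. Let $\Delta\in[1,\infty)$ be the optimal packing constant: the largest $1$-separated subset of $[0,\ell]^d$ has $(\Delta+o(1))\ell^d$ points as $\ell\to\infty$. There are periodic $1$-separated sets with density arbitrarily close to $\Delta$. If points of mass $\eps^d$ are $a'\eps$-separated, every weak limit of their empirical measure has density at most $\Delta(a')^{-d}$.

Since $\Omega$ is Lipschitz, there are $b_0\in C_c^\infty(\R^d;\R^d)$, with $|b_0|\le1$, and $c_\Omega>0$ such that the flow $\Psi^0$ of $b_0$ satisfies
\begin{equation}\label{inward}
\operatorname{dist}(\Psi^0_t(x),\R^d\setminus\Omega)\ge c_\Omega\min\{t,1\},\qquad x\in\ov\Omega,\ t\ge0 .
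\end{equation}
To obtain $b_0$, glue the vertical directions of the boundary charts with a partition of unity. In each chart, the height above the graph then increases at a definite rate near $\partial\Omega$. We set $C_\Omega=1+2/c_\Omega$.

\subsection{Notation and Assumptions}
The first assumption is the usual growth condition of the variational theory.

\begin{hyp}\label{hpL}
For each $\alpha$, $\psi_\alpha\in C^1(\R^d)$, and $L_\alpha\in C(\ov\Omega\times\R^d)$ is strictly convex in the second variable. For some $r>1$ and $C>0$, we have $C^{-1}|v|^r-C\le L_\alpha(x,v)\le C(|v|^r+1)$.
\end{hyp}

The second one concerns the interaction. The number $a$ is the diameter of the core.

\begin{hyp}\label{hpphi}
The function $\phi:\R^d\to(-\infty,+\infty]$ is even. For some $a\ge0$, it equals $+\infty$ on $\{|x|<a\}$, is continuous on $\{|x|\ge a\}$, and is finite on $\{|x|>a\}$. For some $s>d$, $|\phi(x)|\le C|x|^{-s}$ when $|x|\ge a+1$. If $a=0$, then $\phi\ge0$ and $\phi(0)>0$.
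\end{hyp}

We define the capacity $m_*=\Delta a^{-d}$, with $m_*=\infty$ if $a=0$. The last assumption concerns the entry points, which depend on $\eps$.

\begin{hyp}\label{hpdata}
The functions $m_{0,\alpha}$ and $j_\alpha$ are bounded and nonnegative, and:
\begin{enumerate}
\item $\eps^d\sum_{i:\,\alpha_i=\alpha}\delta_{(\tau_i,\xi_i)}\rightharpoonup\lambda_\alpha$ for each $\alpha$;
\item there are $\kappa>a$ and $V>0$ such that, for $i\ne k$, we have $|\xi_i-\xi_k|\ge\kappa\eps$ if $\tau_i=\tau_k=0$, and $V|\tau_i-\tau_k|+|\xi_i-\xi_k|\ge C_\Omega\kappa\eps$ otherwise;
\item $\sum_\alpha\lambda_\alpha(\Sigma)<m_*|\Omega|$.
\end{enumerate}
\end{hyp}

Item (2) prevents the players from being jammed on arrival. It allows any initial density with $\|\ov m_0\|_\infty<m_*$ and, since $V$ is arbitrary, any bounded currents. Item (3) says that the crowd fits in the domain. We set $b=Vb_0$, denote its flow by $\Psi$, and write $\Omega_t=\Psi_t(\Omega)$. We call $\Psi_{t-\tau_i}(\xi_i)$ the \emph{default position} of player $i$, also for $t<\tau_i$.

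\begin{lemma}\label{entry}
There are $\kappa_1>a$ and $\sigma_1>0$ such that, for small $\eps$ and every $t$, the default positions of the players with $|t-\tau_i|\le\sigma_1$ are $\kappa_1\eps$-separated.
\end{lemma}
\begin{proof}
Let $\tau_i\le\tau_k$, and let $l$ be the distance between the default positions at time $\tau_k$. If $\tau_k=0$, then $l\ge\kappa\eps$. Otherwise, $\xi_k\in\partial\Omega$, and \eqref{inward} gives $l\ge c_\Omega\min\{t',1\}$ with $t'=V(\tau_k-\tau_i)$. If $t'\le1$, then $t'+|\xi_i-\xi_k|\le2t'+l\le C_\Omega l$. Thus, $l\ge\kappa\eps$ in all cases. Take $\kappa_1=\kappa e^{-\sigma_1\|Db\|_\infty}$ with $\sigma_1$ small.
\end{proof}

\begin{remark}[Normalization]\label{norm}
Let $B_0$ be the supremum of $\sum_{k\ne i}\phi^-(x_i-x_k)$ over all $a$-separated families. It is finite, and it vanishes if $a=0$. Then
\[
e_i=B_0+\frac12\sum_{k\ne i}\phi(x_i-x_k)
\]
is nonnegative whenever $U(A)<\infty$, and $\sum_ie_i=U(A)+B_0\#A$ does not increase when points are deleted. We replace $U(A)$ by $U(A)+B_0\#A$, and hence $F(\mu)$ by $F(\mu)+B_0\mu$. We also replace $\psi_\alpha$ by $0$ and $L_\alpha$ by $L_\alpha+\nabla\psi_\alpha\cdot v+C\ge0$. These changes add a constant to $\A_\eps$ and its limit to $\M$, so they do not affect Theorem \ref{main}. Until the end of its proof, we thus assume that $\psi_\alpha=0$, $L_\alpha\ge0$, and $U=\sum_ie_i$ is nonnegative and does not increase under deletion.
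\end{remark}

\subsection{The ground-state energy}
The next two lemmas follow the classical treatment of the thermodynamic limit \cite{Ruelle}. We call a periodic set $\Lambda$ \emph{regular} if its minimal distance exceeds $a$. Since $s>d$, it has a finite energy per unit volume $u(\Lambda)$. We denote its density by $\varrho(\Lambda)$.

\begin{lemma}\label{lemF}
The function $F$ is convex, nondecreasing, lower semicontinuous, and superlinear. It is finite and continuous on $[0,m_*)$, infinite beyond $m_*$, and $F(0)=0$. If $F(\mu)<\infty$, there are regular sets with $(\varrho,u)$ arbitrarily close to $(\mu,F(\mu))$.
\end{lemma}
\begin{proof}
Lower semicontinuity follows from \eqref{defF} by a diagonal argument. Restricting a regular set to large cubes gives $F(\varrho(\Lambda))\le u(\Lambda)$. Hence, $F$ is finite on $[0,m_*)$. Clearly, $F\ge F(0)=0$, and $F=\infty$ beyond $m_*$.

Suppose $F(\mu)<\infty$, and take nearly optimal families $A_n$ in \eqref{defF}. After a small dilation or perturbation, their distances exceed $a$. Repeat $A_n$ periodically with period $(1+\varsigma)\ell_n$. The interaction of one copy with all the others is at most $C_\varsigma(\#A_n)^2\ell_n^{-s}=o(\ell_n^d)$. Letting $n\to\infty$ and then $\varsigma\to0$ proves the last claim.

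To prove convexity, fill two slabs of a large cube with two regular sets, leaving a gap of width $a+1$. Their mutual interaction is negligible compared with the volume. Thus, $F$ is convex, and monotonicity and continuity follow. Finally, if $a=0$, then $\phi$ is bounded below by a positive constant near $0$. Counting the pairs in small cubes gives $F(\mu)\ge C^{-1}\mu^2-C\mu$.
\end{proof}

A map $\Theta:\R^d\to\R^d$ is an \emph{$\eta$-distortion} if $|\Theta(x)-\Theta(y)-(x-y)|\le\eta|x-y|$ for all $x,y$.

\begin{lemma}\label{pattern}
Let $m''<m_*$ and $\delta>0$. There are $a_0>a$ and $\eta>0$ with the following property. For $\ell$ large and every integer $n\le m''\ell^d$, there is a set $A\subset[\sqrt\ell,\ell-\sqrt\ell]^d$ of $n$ points such that, for every $\eta$-distortion $\Theta$, the set $\Theta(A)$ is $a_0$-separated and
\[
U(\Theta(A))\le\ell^d\big(F(n\ell^{-d})+\delta\big).
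\]
\end{lemma}
\begin{proof}
By Lemma \ref{lemF} and compactness, there are $\varsigma>0$ and finitely many regular sets such that, for each $\mu\in[0,m'']$, one of them satisfies $\varrho\ge\mu+\varsigma$ and $u\le F(\mu)+\delta/2$. For small $\eta$, their $\eta$-distortions are $a_0$-separated for some $a_0>a$. By dominated convergence, replacing $\phi(x)$ by $\max_{|y-x|\le\eta|x|}\phi(y)$ increases their energies per unit volume by less than $\delta/4$ if $\eta$ is small. Choose the set corresponding to $\mu=n\ell^{-d}$, restrict it to $[\sqrt\ell,\ell-\sqrt\ell]^d$, and delete the points in excess.
\end{proof}

\subsection{Definition of flow}
We also need flows with entry measures larger than $\lambda_\alpha$. The excess will correspond to fictitious players, whose deletion does not increase the cost.

\begin{definition}\label{flow}
A flow with entry measures $\lambda'_\alpha$ on $\Sigma$ is a family of functions $m_\alpha\in L^1(Q_T)$, $m_\alpha\ge0$, and $w_\alpha\in L^1(Q_T;\R^d)$ such that
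\begin{equation}\label{ce}
\iq(m_\alpha\partial_t\varphi+w_\alpha\cdot\nabla\varphi)\,dxdt+\int_\Sigma\varphi\,d\lambda_\alpha'=0
\end{equation}
for every $\alpha$ and every $\varphi\in C^1([0,T]\times\R^d)$ with $\varphi(T,\cdot)=0$.
\end{definition}

\section{The variational formulation}\label{sec3}

In this section, we relate Problem \ref{game} to Nash equilibria, prove the lower bound, and construct a flow that stays strictly below capacity.

\begin{proposition}\label{nash}
If $\inf\A_\eps<\infty$, then Problem \ref{game} has a solution, and every solution is a Nash equilibrium.
\end{proposition}
\begin{proof}
Minimizing sequences are bounded in $W^{1,r}$. The potential is weakly lower semicontinuous, because $L_\alpha$ is convex in $v$ and $\phi$ is lower semicontinuous and bounded below. Moreover, $\A_\eps-\eps^dJ_i$ consists of terms that do not depend on $X_i$ and are finite at a minimizer. Hence, no player gains by deviating.
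\end{proof}

\begin{proposition}\label{lower}
Suppose $\A_\eps(X^\eps)$ is bounded along a sequence $\eps\to0$. Then there is $(m,w)\in\mathscr M$ such that, along a subsequence, $\liminf\A_\eps(X^\eps)\ge\M(m,w)$. If $\A_\eps(X^\eps)\to\M(m,w)$ along this subsequence, then \eqref{conv1} and \eqref{conv2} hold.
\end{proposition}
\begin{proof}
\emph{Step 1. A static bound.} Suppose $x_i\in\ov\Omega$ and $\eps^d\sum_i\delta_{x_i}\rightharpoonup\mu$. Let $e_i$ be the energies of the points $x_i/\eps$, and let $\chi$ be continuous and positive. We claim that
\begin{equation}\label{static}
\liminf_{\eps\to0}\eps^d\sum_i\chi(x_i)e_i\ge\int_\Omega\chi F(\mu)\,dx,
\end{equation}
and that $\mu$ is absolutely continuous if the left-hand side is finite.

Take a grid of cubes of side $h$ whose faces are $\mu$-null. If $a=0$, we can drop the interactions between different cubes, as they are nonnegative. If $a>0$, their negative parts add up to $o(\eps^{-d})$. Indeed, only $O(\eps^{1/2-d})$ points lie within $\sqrt\eps$ of a face, and each of the others contributes $O(\eps^{(s-d)/2})$. Applying \eqref{defF} in each cube, with $\ell=h/\eps$, we see that the left-hand side of \eqref{static} is at least $\int(\chi-o_h(1))F(\mu_h)\,dx$, where $\mu_h$ is the average of $\mu$ on each cube. Since $F$ is superlinear, $\mu_h\rightharpoonup\mu$ in $L^1$ when this quantity is bounded. Convexity and lower semicontinuity give the claim.

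\emph{Step 2. Compactness.} Let $\pi^\eps_\alpha$ be the measure on $[0,T]\times\ov\Omega\times\R^d$ defined by the left-hand side of \eqref{conv1}. Its moment of order $r$ in $v$ is bounded, so $\pi^\eps_\alpha\rightharpoonup\pi_\alpha$ along a subsequence, with convergence of first moments. Let $m_\alpha$ and $w_\alpha$ be the projections of $\pi_\alpha$ and $v\pi_\alpha$ on $(t,x)$. Differentiating $\varphi(t,X_i^\eps(t))$ and summing over $i$, we obtain \eqref{ce} with $\lambda_\alpha'=\lambda_\alpha$. The same computation on $[0,t]$ shows that
\[
m^\eps_\alpha(t):=\eps^d\sum_{i:\,\alpha_i=\alpha,\ \tau_i\le t}\delta_{X_i^\eps(t)}\rightharpoonup m_\alpha(t)
\]
for every $t>0$, because neither $\lambda_\alpha$ nor $\pi_\alpha$ charges such a time. By \eqref{static} and Fatou's lemma, $m_\alpha\in L^1(Q_T)$, so that $(m,w)\in\mathscr M$, and
\begin{equation}\label{dyn}
\liminf_{\eps\to0}\int_0^T\eps^d\sum_{\tau_i\le t}\chi(t,X^\eps_i)e_i\,dt\ge\iq\chi F(\ov m)
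\end{equation}
for every positive continuous $\chi$. By Jensen's inequality,
\begin{equation}\label{jensen}
\liminf_{\eps\to0}\int L_\alpha\,d\pi_\alpha^\eps\ge\int L_\alpha\,d\pi_\alpha\ge\iq m_\alpha L_\alpha\Big(x,\frac{w_\alpha}{m_\alpha}\Big).
\end{equation}
Adding these inequalities, with $\chi=1$, gives the lower bound.

\emph{Step 3. The case of equality.} If $\A_\eps(X^\eps)\to\M(m,w)$, then \eqref{jensen}, and \eqref{dyn} with $\chi=1$, hold with limits and equalities. By strict convexity, $\pi_\alpha$ is concentrated on $v=w_\alpha/m_\alpha$, which is \eqref{conv1}. Applying \eqref{dyn} to $M+\chi$ and $M-\chi$, with $M$ large, and removing the term $B_0$, we get \eqref{conv2}.
\end{proof}

\begin{lemma}\label{slater}
There are $\gamma>0$, a number $m_1$ with $\Delta\kappa_1^{-d}+P\gamma\le m_1<m_*$, and a bounded flow $(m^\circ,w^\circ)$ with entry densities $(m_{0,\alpha}+\gamma,j_\alpha)$ such that $m^\circ_\alpha\ge\gamma$ and $\ov{m^\circ}\le m_1$.
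\end{lemma}
\begin{proof}
Let $M_\alpha(t)=\lambda_\alpha(\{\tau\le t\})$ and $\chi(t)=(1-t/t_0)^+$, and set
\[
m^\circ_\alpha=\gamma+\chi\,m_{0,\alpha}+\frac{M_\alpha(t)-\chi M_\alpha(0)}{|\Omega|}.
\]
We have $\ov m_0\le\Delta\kappa^{-d}<m_*$. Hence, by Item (3) of Assumption \ref{hpdata}, a suitable $m_1$ exists if $t_0$ and $\gamma$ are small. The functional
\[
\varphi\mapsto\iq\varphi\,\partial_tm_\alpha^\circ-\int_0^T\!\!\int_{\partial\Omega}j_\alpha\varphi
\]
vanishes on functions of $t$ alone. By the Poincar\'e and trace inequalities, it is bounded by $C\|\nabla\varphi\|_{L^1(Q_T)}$. The Hahn--Banach theorem represents it as $\iint w_\alpha^\circ\cdot\nabla\varphi$ with $w^\circ_\alpha\in L^\infty$, which gives \eqref{ce}.
\end{proof}

\section{Approximation by flows with a single velocity}\label{sec4}

Here, we replace a flow by one in which all populations follow the same smooth velocity field, up to a small residual flux.

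\begin{definition}\label{carried}
A carried flow with bounds $(c,K,m_+)$ is a triple $(m,v,z)$ such that:
\begin{enumerate}
\item $v\in C^\infty([0,T]\times\R^d;\R^d)$ and $z_\alpha\in C([0,T]\times\R^d;\R^d)$ are bounded by $K$, and $v=b$ and $z_\alpha=0$ for $x$ outside a compact subset of $\Omega$;
\item $m_\alpha\in C([0,T];L^1(\Omega))$, $m_\alpha\ge c$, and $\ov m\le m_+$;
\item $(m_\alpha,m_\alpha v+z_\alpha)_\alpha$ is a flow with entry measures $\lambda_\alpha'\ge\lambda_\alpha$.
\end{enumerate}
Its cost is $\mathcal C(m,v)=\iq\big[\sum_\alpha m_\alpha L_\alpha(x,v)+F(\ov m)\big]$.
\end{definition}

\begin{proposition}\label{relax}
Let $(m,w)$ be an element of $\mathscr M$ with finite cost, or the flow of Lemma \ref{slater}, and let $\delta>0$. There are $c,K>0$ and $m_+<m_*$ with the following property. For every $\iota>0$, there is a carried flow with these bounds, with cost at most $\M(m,w)+\delta$, and with $\sum_\alpha\|z_\alpha\|_{L^1}\le\iota$.
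\end{proposition}

It is essential that the bounds do not depend on $\iota$. To prove the proposition, we first establish a lemma that separates the populations. It is based on the fact that two vectors in $\R^{1+d}$ have a common normal when $d\ge2$.

\begin{lemma}\label{lanes}
Let $O\subset Q_T$ be open, and let $\mu^0_\alpha>0$ and $v_\alpha$ be smooth on $\ov{Q_T}$. Set $\mu=\sum_\alpha\mu^0_\alpha$ and $\mathbf v_\alpha=(1,v_\alpha)$. For every $\varsigma>0$, there are smooth functions $\mu_\alpha>0$, with $\sum_\alpha\mu_\alpha=\mu$ and $\mu_\alpha-\mu_\alpha^0\in C_c^\infty(O)$, and fields $\mathbf p_\alpha\in C_c^\infty(O;\R^{1+d})$, divergence-free in $(t,x)$, such that
\begin{equation}\label{open}
\max_\alpha\|\mathbf p_\alpha-(\mu_\alpha-\mu^0_\alpha)\mathbf v_\alpha\|_\infty<\varsigma,\qquad\sum_\alpha\iq(\mu_\alpha-\mu_\alpha^0)L_\alpha(x,v_\alpha)<\varsigma,
\end{equation}
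and $\iint_O(\mu_\alpha\mu_\beta/\mu)^2\le\varsigma$ whenever $\alpha\ne\beta$.
\end{lemma}
\begin{proof}
Consider all families with the stated properties except the last one; $\mu_\alpha=\mu^0_\alpha$, $\mathbf p_\alpha=0$ is such a family. Choose one for which $I=\iq\sum_\alpha\mu_\alpha^2$ is within $\varsigma$ of its supremum, and fix $\alpha\ne\beta$. Write $\mathbf x=(t,x)$ and $\mathbf D=(\partial_t,\nabla)$.

Take finitely many disjoint small balls in $O$, with centers $\mathbf x_l$, and cutoff functions $0\le\chi_l\le1$ supported in them. Let $\mathbf k_l$ be a unit vector orthogonal to $\mathbf v_\alpha(\mathbf x_l)$ and $\mathbf v_\beta(\mathbf x_l)$. Set
\[
\varphi_l=\chi_l\frac{\mu_\alpha\mu_\beta}{\mu},\qquad\Theta_l=\frac{\varphi_l}n\sin(n\,\mathbf k_l\cdot\mathbf x),\qquad g_n=\sum_l\varphi_l\cos(n\,\mathbf k_l\cdot\mathbf x).
\]
For a constant vector $\mathbf c\perp\mathbf k_l$, the field $\mathbf q_l(\mathbf c)=(\mathbf k_l\cdot\mathbf D\Theta_l)\mathbf c-(\mathbf c\cdot\mathbf D\Theta_l)\mathbf k_l$ is divergence-free and equals $\varphi_l\cos(n\,\mathbf k_l\cdot\mathbf x)\mathbf c+O(1/n)$. Add $g_n$ to $\mu_\alpha$ and $\sum_l\mathbf q_l(\mathbf v_\alpha(\mathbf x_l))$ to $\mathbf p_\alpha$. Subtract $g_n$ from $\mu_\beta$ and $\sum_l\mathbf q_l(\mathbf v_\beta(\mathbf x_l))$ from $\mathbf p_\beta$.

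The densities remain positive, since $|g_n|<\min\{\mu_\alpha,\mu_\beta\}$. The strict inequalities \eqref{open} persist if the radii are small enough and $n$ is large, since $g_n\rightharpoonup0$. As $n\to\infty$, the increment of $I$ tends to $\sum_l\iint\varphi_l^2$. Therefore, $\sum_l\iint\varphi_l^2\le\varsigma$. By Vitali's covering theorem, we can let $\sum_l\chi_l^2$ approach $1$ in $L^1(O)$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{relax}]
\emph{Step 1. Change of variables.} We use the coordinates $x=\Psi_t(y)$. Let
\[
\mathcal J=\det D\Psi_t(y),\qquad E=\{(t,y):t>0,\ \Psi_t(y)\in\Omega\}.
\]
By \eqref{inward}, the map $(\tau,\xi)\mapsto y=\Psi_{-\tau}(\xi)$ is injective on $\Sigma$, and for such $y$, we have $(t,y)\in E$ exactly when $t>\tau$. Let $g_\alpha$ be the image of $\lambda_\alpha$ under this map. By Lemma \ref{entry}, $g_\alpha$ has a bounded density, and
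\begin{equation}\label{gbound}
\ov g(y)\le\Delta\kappa_1^{-d}\mathcal J(t,y)\qquad\text{when }|t-\tau|<\sigma_1 .
\end{equation}
Given a flow whose entry measures have bounded images $g'_\alpha$, define, for $t<T$,
\[
(\tilde m_\alpha,\tilde w_\alpha)=\mathcal J\big(m_\alpha,(D\Psi_t)^{-1}(w_\alpha-m_\alpha b)\big)\ \text{ in }E,\qquad(\tilde m_\alpha,\tilde w_\alpha)=(g_\alpha',0)\ \text{ outside }E .
\]
Testing \eqref{ce} with $\varphi(t,\Psi_{-t}(x))$ shows that \eqref{ce} is equivalent to $\partial_t\tilde m_\alpha+\dv\tilde w_\alpha=0$ in $(-\infty,T)\times\R^d$. Conversely, every such nonnegative density and flux, equal to $(g'_\alpha,0)$ outside $E$, defines a flow. Its entry measures dominate $\lambda_\alpha$ if $g_\alpha'\ge g_\alpha$. In these coordinates, the density in $\Omega$ is $\tilde m_\alpha/\mathcal J$, and the Lagrangian is $L_\alpha(\Psi_t(y),b+D\Psi_t\,v)$, which is again continuous, convex, and of growth $r$.

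\emph{Step 2. A smoothing that preserves the entry measures.} Consider a divergence-free field on $\{t<T'\}$, with $T'>T$. We say that it \emph{rests near the entry} if it equals $(g_\alpha',0)$ outside a set $E'$ at positive distance from the complement of $E$. Choose a smooth function $0\le\chi\le1$ that equals $1$ near the complement of $E$ and $0$ near $\ov{E'}$. Let $\omega_\rho$ be a mollifier in $(t,y)$ of radius $\rho$, and let $\omega'_\rho$ be its marginal in $y$. The field
\[
\zeta_\alpha(y)=\int_{\R^d}\int_0^1\omega_\rho'(y')\,y'\,g'_\alpha(y-ly')\,dl\,dy'
\]
is continuous, being the convolution of $g_\alpha'$ with an integrable kernel. It satisfies $|\zeta_\alpha|\le\rho\|g'_\alpha\|_\infty$ and $\dv\zeta_\alpha=g_\alpha'-\omega'_\rho*g_\alpha'$. Define
\begin{equation}\label{smooth}
\mathcal S_\rho(\tilde m_\alpha,\tilde w_\alpha)=\omega_\rho*(\tilde m_\alpha,\tilde w_\alpha)+\big(\dv(\chi\zeta_\alpha),-\zeta_\alpha\partial_t\chi\big).
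\end{equation}
For small $\rho$, this field is bounded and divergence-free, and it rests near the entry with the same $g_\alpha'$. Its density is $\chi\tilde m_\alpha+(1-\chi)\,\omega_\rho*\tilde m_\alpha+\nabla\chi\cdot\zeta_\alpha$.

\emph{Step 3. A bounded flow below capacity.} Fix $\theta\in(0,1)$ and $m_2\in(m_1,m_*)$. Let $(\tilde m,\tilde w)$ correspond to $(1-\theta)(m,w)+\theta(m^\circ,w^\circ)$. For small $h>0$, the delayed field $(\tilde m_\alpha(t-h,y)+h,\tilde w_\alpha(t-h,y))$ is divergence-free for $t<T+h$. By \eqref{inward}, it rests near the entry. Apply $\mathcal S_\rho$ with $\rho<h/2$ so small that $|\zeta_\alpha|(|\partial_t\chi|+|\nabla\chi|)\le h/2$. The result $(\tilde m^1,\tilde w^1)$ is bounded and satisfies $\tilde m_\alpha^1\ge h/2$.

For a function $G$, write $\langle G\rangle=\chi\,G(\cdot-h,\cdot)+(1-\chi)\,\omega_\rho*G(\cdot-h,\cdot)$. This is an average, and $\langle G\rangle\to G$ in $L^1_{\rm loc}$ as $h\to0$. Let $\check m$ equal $\ov m(t,\Psi_t(y))$ in $E$ and $m_1$ outside. By \eqref{gbound}, Lemma \ref{slater}, and the smoothness of $\mathcal J$, we have in $E$
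\[
\frac1{\mathcal J}\sum_\alpha\tilde m^1_\alpha\le(1+Ch)\big((1-\theta)\langle\check m\rangle+\theta m_1\big)+Ch\le(1-\theta')\langle\check m\rangle+\theta'm_2
\]
for small $h$, where $1-\theta'=(1+Ch)(1-\theta)$. Since $\check m\le m_*$, the total density is bounded by a constant smaller than $m_*$. By monotonicity and Jensen's inequality, its value under $F$ is at most $\langle F(\check m)\rangle+\theta F(m_2)$.

As $h\to0$, $(\tilde m^1,\tilde w^1)$ converges in $L^1_{\rm loc}$ to $(\tilde m,\tilde w)$, whose densities are positive in $E$. The kinetic integrand of population $\alpha$ is at most $C(1+\langle\tilde m_\alpha+|\tilde w_\alpha|^r\tilde m_\alpha^{1-r}\rangle)$. This follows from Jensen's inequality outside $\supp\chi$, and from $|\tilde w_\alpha^1|\le\tilde m_\alpha^1$ on $\supp\chi$. The bound converges in $L^1_{\rm loc}$, so the kinetic cost converges. By convexity, the corresponding flow satisfies
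\[
\limsup_{h\to0}\M(m^1,w^1)\le\M(m,w)+\theta\big(\M(m^\circ,w^\circ)+|Q_T|F(m_2)\big).
\]
We fix $\theta$ and $h$ so that $\M(m^1,w^1)\le\M(m,w)+\delta/2$. All constants below depend only on this flow.

\emph{Step 4. Lanes.} Apply \eqref{smooth} to $(\tilde m^1,\tilde w^1)$, with a new cutoff $\chi$ and a new small $\rho$, and return to the variables $(t,x)$. We obtain a flow
\[
(m^2_\alpha,w^2_\alpha)=\mu^0_\alpha(1,v_\alpha)+(r_\alpha,\,r_\alpha b+z^0_\alpha),
\]
where the two terms come from the two terms of \eqref{smooth}. The functions $\mu^0_\alpha$ and $v_\alpha$ are smooth, and $v_\alpha=b$ on $\supp\chi$. The functions $r_\alpha\in C([0,T];L^1)$ and $z_\alpha^0$ are supported in $\supp\chi$. The field $z_\alpha^0$ is continuous and vanishes near $\Sigma$. Uniformly in $\rho$, the functions $\mu_\alpha^0$, $1/\mu^0_\alpha$, $1/m^2_\alpha$, $v_\alpha$, and $r_\alpha$ are bounded, and $\ov{m^2}$ stays below a constant smaller than $m_*$. As $\rho\to0$, we have $z^0_\alpha\to0$ uniformly, $r_\alpha\to0$ in $L^1$, and $\mu^0_\alpha(1,v_\alpha)\to(m^1_\alpha,w_\alpha^1)$ in $L^1$.

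Apply Lemma \ref{lanes} in $O=Q_T\setminus\supp\chi$, and set
\[
(m^3_\alpha,w^3_\alpha)=(m_\alpha^2,w^2_\alpha)+\mathbf p_\alpha,\qquad v=\frac1\mu\sum_\alpha\mu_\alpha v_\alpha,\qquad z_\alpha=w^3_\alpha-m^3_\alpha v .
\]
Then $v=b$ on $\supp\chi$, and we extend $v$ by $b$ and $z_\alpha$ by $0$ outside $\Omega$. By \eqref{open},
\[
m^3_\alpha=\mu_\alpha+r_\alpha+O(\varsigma)\ge-\varsigma,\qquad\ov{m^3}=\ov{m^2}+O(\varsigma),\qquad z_\alpha=\mu_\alpha(v_\alpha-v)+z_\alpha^0+O(\varsigma),
\]
and $z_\alpha$ is continuous and vanishes near $\Sigma$. Moreover,
\[
\iq\mu_\alpha|v_\alpha-v|\le C\sum_{\beta\ne\alpha}\iint_O\frac{\mu_\alpha\mu_\beta}\mu\le C\sqrt\varsigma .
\]
Thus, $\|z_\alpha\|_{L^1}\le C\sqrt\varsigma+o_\rho(1)$. Since $L_\alpha$ is locally Lipschitz in $v$, uniformly in $x$, the second inequality in \eqref{open} gives $\mathcal C(m^3,v)\le\M(m^1,w^1)+C\sqrt\varsigma+o_\rho(1)$.

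Finally, replace $(m^3_\alpha,z_\alpha)$ by $(m_\alpha^3+\theta_1\ov{m^3},\,z_\alpha+\theta_1\sum_\beta z_\beta)$. This increases the entry measures. We can fix $\theta_1>0$, independently of $\rho$ and $\varsigma$, so that the total density stays below some $m_+<m_*$ and the cost increases by at most $\delta/4$. For small $\varsigma$, each density is then bounded below by a fixed $c>0$. Taking $\rho$ and $\varsigma$ small concludes the proof.
\end{proof}

\section{Rearrangement of dense configurations}\label{sec5}

In this section, lengths and times are measured in units of $\eps$. The \emph{cells} are the cubes of the grid of side $R$. We call a motion of finitely many points in a box \emph{admissible} if it is piecewise linear with speed at most $1$, and the points stay $a_1$-separated and at distance at least $a_1$ from the complement of the box.

\begin{lemma}\label{storage}
Let $0<a_1<a_0$. There are $\vartheta>0$, with $(1-\vartheta)a_0>a_1$, $R_0\ge a_0$, and $C_1$ such that the following holds for every $R\in[R_0,2R_0]$. One can choose in each cell more than $\Delta a_0^{-d}R^d$ points, called slots, so that:
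\begin{enumerate}
\item if an $a_0$-separated subset of a cell is contracted toward the center by the factor $1-\vartheta$, an admissible motion in the cell takes its points to distinct slots in time $C_1$;
\item if a box is a union of cells and has sides at most $\ell$, every permutation of the contents of its slots is realized by an admissible motion in the box in time $C_1\ell$.
\end{enumerate}
\end{lemma}

For Item (2), we use a result of Alon, Chung, and Graham \cite{ACG}. The routing number $rt(G)$ of a connected graph is the least $n$ such that every permutation of its vertices is a product of $n$ rounds, each made of transpositions along disjoint edges. Then $rt\le n$ for a path with $n$ vertices, $rt\le2$ for a complete graph, and $rt(G\times G')\le2\,rt(G)+rt(G')$ for Cartesian products.

\begin{proof}
\emph{Step 1. The slots.} Choose a periodic $a_1$-separated set $\Lambda$ with density $\varrho>\Delta a_0^{-d}$. Take $\vartheta$ so small that $(1-\vartheta)a_0>a_1$ and $(1-\vartheta)^d\varrho>\Delta a_0^{-d}$. Let $l=\vartheta R/4$. The slots of the cell $[0,R]^d$ are the points of $\Lambda\cap[l,R-l]^d$, and those of the other cells are their translates. For large $R$, there are enough of them, and $l\ge20a_1$.

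\emph{Step 2. Loading.} The contracted points lie in $[2l,R-2l]^d$ and are $a_1$-separated. Order them as $p_1,p_2,\dots$, and order the slots as $q_1,q_2,\dots$, by increasing first coordinate. For $x\in[2l,R-2l]$, the number of points with first coordinate at most $x$ is at most
\[
\Delta a_0^{-d}\,\frac{x-2l}{1-\vartheta}\,R^{d-1}+o(R^d).
\]
The number of slots with first coordinate at most $x-2a_1$ is at least
\[
\varrho(1-\vartheta)^{d-1}(x-l)R^{d-1}-o(R^d).
\]
Both errors are uniform in $x$. For large $R$, the second number exceeds the first. Hence, $(p_k-q_k)\cdot\mathbf e_1\ge2a_1$ for every $k$.

For $k=1,2,\dots$ in turn, move the $k$-th point along the segments
\[
p_k\to p_k-a_1\mathbf e_1\to q_k+a_1\mathbf e_1\to q_k .
\]
On the first segment, its distance to each point not yet moved increases. On the last one, its distance to each point already placed decreases to the distance between two slots. In all other cases, the first coordinates differ by at least $a_1$. This proves Item (1).

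\emph{Step 3. Transpositions.} We may assume that all slots are occupied. To extract the point in $q_k$, translate the points in $q_k,q_{k+1},\dots$ together by $2a_1\mathbf e_1$, and then move the $k$-th one back by $a_1\mathbf e_1$. Its first coordinate now differs by at least $a_1$ from those of all other points, and no distance has become smaller than $a_1$. Move it parallel to $\mathbf e_2$ until it is at distance $l/2$ from the boundary of the cell, and translate the other points back. The reverse motion inserts a point into an empty slot.

The points of a cell at distance $l/2$ from its boundary form a surface, which is connected because $d\ge2$. The surfaces of two adjacent cells are joined by a segment through the center of their common face. To exchange two points in the same cell or in adjacent cells, extract the first and park it near a corner, at distance $2a_1$ from the faces. Extract the second, carry it along these surfaces, and insert it in the first slot. Then carry the parked point to the second slot. Consequently, any permutation within one cell or two adjacent cells is realized there in a time bounded in terms of $R_0$.

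\emph{Step 4. Routing.} Regard the slots of the box as the vertices of the product of a complete graph, for the slots of one cell, and $d$ paths, for the cells. Its routing number is at most $C\ell$. Split each round into $2d+1$ parts: the transpositions within cells, and those across faces, sorted by direction and parity. Each part acts within disjoint cells or disjoint pairs of adjacent cells. By Step 3, it takes a bounded time. This proves Item (2).
\end{proof}

\section{Existence of nearly optimal trajectories}\label{sec6}

We now realize a carried flow by collision-free trajectories. The constant in the next proposition does not depend on the derivatives of $v$, which are very large for the flows of Section \ref{sec4}.

\begin{proposition}\label{upper}
For all $c,K,\delta>0$ and $m_+<m_*$, there is $C$ such that every carried flow with bounds $(c,K,m_+)$ satisfies
\[
\limsup_{\eps\to0}\,\inf\A_\eps\le\mathcal C(m,v)+\delta+C\sum_\alpha\|z_\alpha\|_{L^1(Q_T)} .
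\]
\end{proposition}

\begin{proof}
\emph{Step 1. The parameters.} Fix $m_+<m'<m''<m_*$. Lemma \ref{pattern}, with accuracy $\delta/(4|Q_T|)$, gives $a_0$ and $\eta$. Decrease $a_0$, keeping $a_0>a$, so that $a_0\le\kappa_1$ and $\Delta a_0^{-d}\ge m''$. Choose $a_1\in(a,a_0)$ and apply Lemma \ref{storage}. Decrease $\eta$ so that $(1-\eta)a_1>a$. The players will always be $(1-\eta)a_1\eps$-separated, so each of them has energy $e_i\le C_2$ for a constant $C_2$. Fix $\theta\in(0,1)$ with $C_2m_+|Q_T|\theta\le\delta/4$. These constants, and those denoted by $C$ below, do not depend on the particular flow.

The remaining parameters do depend on it. Choose $\sigma\le\sigma_1/2$ so that $v=b$ and $z=0$ outside $\Omega_{2\sigma}$, and $C_2m_+T|\Omega\setminus\Omega_{2\sigma}|\le\delta/4$. Take a time step $h<\sigma$ that divides $T$, and set $t_k=kh$. On $[t_k,t_{k+1}]$, let $\Phi_t$ be the flow of $v$ starting at time $t_k$. As $h\to0$, $D\Phi_t$ tends uniformly to the identity. In particular, we may assume that $\Phi_t$ is an $\eta$-distortion.

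Take a grid of \emph{boxes} of side $\rho<h$, and let $W$ be the union of the closed boxes that meet $\Omega_\sigma$. For small $\rho$, we have $W\subset\Omega_{\sigma-h/2}$. Since $v=b$ outside $\Omega_{2\sigma}$, it follows that
\begin{equation}\label{trap}
\Phi_{t_{k+1}}(W)\subset\Omega_\sigma .
\end{equation}
Divide the boxes into cells of side $R\eps$, with $R\in[R_0,2R_0]$. We will let $\eps\to0$, then $\rho\to0$, and then $h\to0$.

\emph{Step 2. The induction.} We construct the paths so that the following holds at each time $t_k$.
\begin{itemize}
\item[$(H_k)$] The players present are $a_0\eps$-separated. Those outside $\Omega_\sigma$ are at their default positions. Every weak limit of $m_\alpha^\eps(t_k)$ is at most $m_\alpha(t_k)$.
\end{itemize}
Here, $m_\alpha^\eps$ is the empirical measure of population $\alpha$, as in Section \ref{sec3}. By Assumption \ref{hpdata}, $(H_0)$ holds. Assume $(H_k)$. On $[t_k,t_{k+1}]$, we describe the paths in the moving frame, $X_i=\Phi_t(Y_i)$, and we say that a player \emph{rests} while $Y_i$ is constant.

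The players in $W$ at time $t_k$ are called \emph{inner}. The other players present, and those who enter during $(t_k,t_{k+1}]$, are called \emph{outer}. The default path of an outer player is constant in the frame, and she satisfies $|t-\tau_i|\le\sigma+h\le\sigma_1$. For an entering player, this constant position lies outside $\Omega$. By $(H_k)$ and Lemma \ref{entry}, the initial positions in the frame of all inner and outer players are $a_0\eps$-separated.

Define
\begin{gather*}
\hat m^0_\alpha=m_\alpha(t_k),\qquad\hat m^1_\alpha=\det D\Phi_{t_{k+1}}\;m_\alpha(t_{k+1},\Phi_{t_{k+1}}),\\
\hat z_\alpha=\int_{t_k}^{t_{k+1}}\det D\Phi_t\,(D\Phi_t)^{-1}z_\alpha(t,\Phi_t)\,dt,
\end{gather*}
with densities extended by $0$ outside $\Omega$. Testing \eqref{ce} with $\varphi\circ\Phi_t^{-1}$, we get
\begin{equation}\label{frame}
\hat m^1_\alpha=\hat m^0_\alpha-\dv\hat z_\alpha+\hat\lambda'_\alpha\qquad\text{in }\R^d .
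\end{equation}
Here, $\hat\lambda_\alpha'$ is the image, under $(\tau,\xi)\mapsto\Phi_\tau^{-1}(\xi)$, of the part of $\lambda_\alpha'$ in $(t_k,t_{k+1}]$; it is carried by $\R^d\setminus\Omega$. The field $\hat z_\alpha$ is continuous and is supported in the interior of $W$. For small $h$, we have $|\hat z_\alpha|\le2Kh$ and, on $W$, both $\hat m^0$ and $\hat m^1$ have components at least $c/2$ and sum at most $m'$.

\emph{Step 3. Loading.} Let $\chi\in C_c^\infty(\Omega;[0,1])$ equal $1$ on $W$. Move each player from her position $Y$ to $Y+\vartheta\chi(y_0)(y_0-Y)$, where $y_0$ is the center of her cell. All these motions are linear and simultaneous, and the entering players do not move. For two players in cells that coincide or touch, the difference of the positions is at each moment of the form
\[
(1-\varsigma)(Y-Y')+\varsigma(y_0-y_0')+O(\eps^2),\qquad0\le\varsigma\le\vartheta .
\]
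Since $(Y-Y')\cdot(y_0-y_0')\ge0$, its length is at least $(1-\vartheta)a_0\eps-O(\eps^2)\ge a_1\eps$. Players in cells that do not touch stay at distance at least $R\eps$. Next, apply Item (1) of Lemma \ref{storage} in every cell of $W$. This puts all inner players in slots, in time $O(\eps)$ and at speed at most $1$. The same procedure applies to any $a_0\eps$-separated configuration, and it can be reversed.

\emph{Step 4. Exchanges between boxes.} By $(H_k)$, there is $\varsigma_\eps\to0$, with $\varsigma_\eps\ge\eps$, such that each box $\mathsf B\subset W$ contains at most $\eps^{-d}\int_{\mathsf B}(\hat m^0_\alpha+\varsigma_\eps)$ players of population $\alpha$. Add fictitious players in empty slots to reach the integer part of this number. This is possible because a box has more than $m''\rho^d\eps^{-d}$ slots.

Let $G_\alpha$ be the flux of $\hat z_\alpha$ through an oriented face between two boxes. We transfer a mass $G_\alpha$ of population $\alpha$ across this face, rounding masses to multiples of $\eps^d$. Set
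\[
c_0=\frac{\min\{c/2,\,m''-m'\}}{5dP},\qquad q=c_0\rho^d,\qquad n=\Big\lceil\frac{2Kh}{c_0\rho}\Big\rceil,
\]
so that $|G_\alpha|\le nq$. We use $n+1$ rounds. After round $l\le n$, the total transfer is $lG_\alpha/n$, rounded toward zero to a multiple of $q$. The last round transfers the remainder. Each round has $2d$ turns, one for each direction and parity of the faces, so that the pairs of boxes involved in a turn are disjoint.

By \eqref{frame}, the mass of population $\alpha$ in $\mathsf B$ always differs by at most $4dq+o(1)$ from a convex combination of $\int_{\mathsf B}\hat m^0_\alpha$ and $\int_{\mathsf B}\hat m_\alpha^1$. By the choice of $c_0$, each of these masses stays positive, and their sum stays below $m''\rho^d$. Hence, each transfer can be made by permuting the contents of the slots in the two boxes, which we do by Item (2) of Lemma \ref{storage}. If nothing is transferred across a face, the players of the two boxes rest.

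We give each turn the duration $\theta h/(4d(n+1))$, which lies between $\rho/C$ and $C\rho$. The speeds are then at most $C$, and each transfer has a kinetic cost of at most $C\rho^{d+1}$. A face is used at most $1+\sum_\alpha|G_\alpha|/q$ times. Since $\hat z_\alpha$ is continuous, the kinetic cost of all transfers is at most
\begin{equation}\label{exch}
C\sum_{\rm faces}\Big(\rho^{d+1}+\rho\sum_\alpha|G_\alpha|\Big)\le C\sum_\alpha\int_{t_k}^{t_{k+1}}\!\!\int_\Omega|z_\alpha|+o_\rho(1).
\end{equation}
This step lasts $\theta h/2$. We now delete the fictitious players. By \eqref{frame}, each box contains at most $\eps^{-d}\int_{\mathsf B}(\hat m_\alpha^1+2\varsigma_\eps)$ players of population $\alpha$.

\emph{Step 5. Unloading into ground states.} Divide each box into equal cubes $\mathsf Q$ of side $\ell\eps$, with $\ell\sqrt\eps\to1$. In each $\mathsf Q$, place a rescaled set from Lemma \ref{pattern} with
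\[
\sum_\alpha\Big\lceil\eps^{-d}\int_{\mathsf Q}(\hat m^1_\alpha+2\varsigma_\eps)\Big\rceil\le m''\ell^d
\]
points, and reserve for each population the corresponding number of them. Assign to each inner player a different reserved point of her population in her current box.

These points, together with the initial positions of the outer players, form an $a_0\eps$-separated configuration. The procedure of Step 3 would take each assigned point to a slot of the same box, and each outer player to her current position. Using Item (2) of Lemma \ref{storage} in all boxes simultaneously, we bring the inner players to these slots, at speed at most $1$ and in time $C\rho$. We then run the procedure backward. Now, the inner players are at their assigned points, and the outer players are on their default paths. For small $\rho$ and $\eps$, this happens before time $t_k+\theta h$. All players rest until $t_{k+1}$.

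We check $(H_{k+1})$. The separation follows from Lemma \ref{pattern} for players in the same cube $\mathsf Q$, from Lemma \ref{entry} for two outer players, and from the margins $\eps\sqrt\ell$ for the remaining pairs. The second property follows from \eqref{trap}. In the frame, every limit density of population $\alpha$ is at most $\hat m_\alpha^1$. In $W$, this holds by construction. Outside $W$, it follows from $(H_k)$, \eqref{frame}, and $\lambda_\alpha\le\lambda'_\alpha$. Applying $\Phi_{t_{k+1}}$ gives the third property. Finally, the paths stay in $\ov\Omega$, because players move in the frame only inside $\Omega$, and $\Phi_t(\ov\Omega)\subset\ov\Omega$.

\emph{Step 6. The cost.} We estimate the upper limit, as $\eps\to0$, of the cost on $[t_k,t_{k+1}]$. By $(H_{k+1})$, the total mass is at most $m_+|\Omega|$. A resting player has velocity $v(t,X_i)$, and her Lagrangian differs by $o_h(1)$ from its value at $(t_{k+1},X_i(t_{k+1}))$. Steps 3 and 5 have kinetic cost $O(\rho)$. Hence, the kinetic cost is at most
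\[
h\int_\Omega\sum_\alpha m_\alpha(t_{k+1})L_\alpha(x,v(t_{k+1}))\,dx+h\,o_h(1)+O(\rho)
\]
plus the right-hand side of \eqref{exch}.

The interaction cost on $[t_k,t_k+\theta h]$ is at most $C_2m_+|\Omega|\theta h$. Afterward, the outer players contribute at most $C_2m_+|\Omega\setminus\Omega_{2\sigma}|$ per unit time. The interaction of an inner player with all the players outside her cube $\mathsf Q$ is $O(\ell^{(d-s)/2})$, which tends to $0$. Within each $\mathsf Q$, we use Lemma \ref{pattern}, with the distortion $\Phi_t$, and the fact that deleting points does not increase the energy. By Jensen's inequality and the uniform continuity of $F$ on $[0,m'']$, the inner players contribute, per unit time, at most
\[
\int_WF\Big(\sum_\alpha\hat m^1_\alpha\Big)dy+\frac\delta{4T}\le\int_\Omega F(\ov m(t_{k+1}))\,dx+o_h(1)+\frac\delta{4T}.
\]
We sum over $k$ and let $\rho\to0$, and then $h\to0$. Since $m\in C([0,T];L^1)$ is bounded, the Riemann sums converge to $\mathcal C(m,v)$. The three fixed errors add up to at most $3\delta/4$, which concludes the proof.
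\end{proof}

\section{Main Theorem and examples}\label{sec7}

We first combine the preceding results.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(m,w)$ be as in Proposition \ref{relax}, and let $\delta>0$. That proposition gives $c$, $K$, and $m_+$, and Proposition \ref{upper} then gives $C$. Choosing $\iota=\delta/C$, we obtain $\limsup\inf\A_\eps\le\M(m,w)+3\delta$. For the flow of Lemma \ref{slater}, this shows that $\inf\A_\eps$ is bounded for small $\eps$, so Proposition \ref{nash} applies. For the elements of $\mathscr M$, it shows that $\limsup\min\A_\eps\le\inf_{\mathscr M}\M$.

Now, let $X^\eps$ be as in Item (2). By Proposition \ref{lower}, every sequence $\eps\to0$ has a subsequence along which, for some $(m,w)\in\mathscr M$,
\[
\inf_{\mathscr M}\M\le\M(m,w)\le\liminf\A_\eps(X^\eps)\le\limsup\A_\eps(X^\eps)\le\inf_{\mathscr M}\M .
\]
All these quantities are therefore equal and finite. This proves Item (1), and the last assertion of Proposition \ref{lower} gives Item (2).
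\end{proof}

In the two basic cases, the limit is explicit. From here on, we drop the normalization of Remark \ref{norm}.

\begin{corollary}\label{cor}
Suppose Assumptions \ref{hpL} and \ref{hpdata} hold.
\begin{enumerate}
\item (Hard spheres.) Let $\phi=+\infty$ for $|x|<a$ and $\phi=0$ otherwise, with $a>0$. Then Theorem \ref{main} holds with $F=0$ on $[0,m_*]$ and $F=+\infty$ beyond. Thus, the only interaction left in the limit is the constraint $\sum_\alpha m_\alpha\le\Delta a^{-d}$.
\item (Riesz interactions.) Let $\phi(x)=|x|^{-s}$, with $s>d$. Then Theorem \ref{main} holds with $F(\mu)=F(1)\mu^{q}$, where $q=1+s/d$ and $0<F(1)<\infty$. If $P=1$, Problem \ref{var} has a unique solution, and no subsequence is needed.
\end{enumerate}
In both cases, the limit is independent of the way in which the entry points approximate $\lambda_\alpha$ whenever Problem \ref{var} has a unique solution.
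\end{corollary}
\begin{proof}
Item (1) follows from Lemma \ref{lemF}, since regular sets have zero energy. In Item (2), dilating the configurations in \eqref{defF} gives $F(l^{-d}\mu)=l^{-d-s}F(\mu)$ for $l>0$, and Lemma \ref{lemF} gives $0<F(1)<\infty$. For $P=1$, the strict convexity of $F$ determines $m$, and that of $L$ determines $w$. The last assertion holds because Problem \ref{var} involves the entry points only through $\lambda_\alpha$.
\end{proof}

For $P=1$, Item (1) yields the density-constrained problem of \cite{CMS}, here with inflow. The capacity is $m_*=2/(\sqrt3a^2)$ for discs and $m_*=\sqrt2/a^3$ for balls \cite{Hales}. Item (2) yields the variational problem of \cite{GR} with $f(m)=qF(1)m^{q-1}$. Under the hypotheses of that paper, its minimizer is the density and flux of the weak solution of \eqref{mfg}; see \cite[Theorem 7.1]{GR}.

We end by showing that Theorem \ref{main} does not extend to all Nash equilibria.

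\begin{example}\label{ex}
Consider hard discs with $a=1$ in $\Omega=(0,1)^2$, with $P=1$, $T=1$, $j=0$, $L=|v|^2/2$, and $\psi=-2x_1$. Let $\eps=1/(2n)$, with $n\ge2$. On each line $x_2=l\eps$, $0\le l\le2n$, place $n$ players, at $x_1=2i\eps$ if $l$ is even and at $x_1=(2i+1)\eps$ if $l$ is odd, where $0\le i<n$. Assumption \ref{hpdata} holds with $\kappa=\sqrt2$ and $m_0=1/2$. Let each player move horizontally, at constant speed, to $x_1=(n+1+i)\eps$. There are no collisions, and the final positions are all the points of $\eps\mathbb Z^2$ in $Z=[\frac12+\eps,1]\times[0,1]$.

This is a Nash equilibrium. Indeed, a point of $Z$ outside the lattice is at distance less than $\eps$ from one end of each diagonal of its lattice square. Hence, a deviating player with finite cost ends either at her own site or to the left of $Z$. A path from $\xi$ to $x$ costs at least $\frac12(x_1-\xi_1)^2-2x_1$. This quantity is strictly decreasing in $x_1\in[0,1]$, and her current path attains it.

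In the limit, these equilibria move each point at constant speed from $x_1$ to $1-\frac12(1-x_1)$. Moving it to $1-\frac1{2m_*}(1-x_1)$ instead keeps the density below or at $m_*=2/\sqrt3>1$, and has a strictly smaller cost. Thus, the limit does not solve Problem \ref{var}: the players are locked in a square lattice that none of them can improve alone.
\end{example}

\end{document}
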